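\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\SL}{\operatorname{SL}}

\title{The $\ell$-adic Distribution of Dyson's Ranks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ranks of the partitions of a large integer $n$ are distributed approximately according to Dyson's $\operatorname{sech}^2$ law. We prove that the same law holds as a congruence. For any modulus it holds on a subprogression of every arithmetic progression, and for a power of $2$ it holds for almost all $n$. Where the law is not $\ell$-adically integral, it forces the partition congruences of Ahlgren and Ono. Where it is integral, it gives the number $N(a,\ell^k;n)$ of partitions with rank $a$ modulo $\ell^k$ as an explicit multiple of $p(n)$ modulo $\ell^j$. We deduce that ranks satisfy Ramanujan-type congruences modulo all powers of $2$ and $3$, the primes omitted by Bringmann and Ono, and we determine the progressions which contain them. We also show that the analogue for ranks of the Parkin--Shanks conjecture is false. The same results hold for the crank.
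\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Definitions}

Let $q:=e^{2\pi i\tau}$ with $\operatorname{Im}\tau>0$, and put
\[
(z)_\infty:=\prod_{i\ge0}(1-zq^i),\qquad \eta:=q^{1/24}(q)_\infty,\qquad
E_k:=1-\frac{2k}{B_k}\sum_{n\ge1}\sigma_{k-1}(n)q^n ,
\]
where $k\ge2$ is even. We write $B_k(X)$ for the Bernoulli polynomials and $\nabla:=-24\,q\frac{d}{dq}$. Thus $\nabla$ multiplies $q^{n-1/24}$ by $1-24n$, and $\nabla(1/\eta)=E_2/\eta$.

A \emph{progression} is a set $\{An+B:n\ge0\}$ with integers $A\ge1$, $B\ge0$. \emph{Almost all} means outside a set of natural density zero. The letter $\ell$ denotes a prime. Two rational numbers are congruent modulo $m$ if their difference lies in $m\Z_\ell$ for every $\ell\mid m$.

We call $n$ \emph{split} at $\ell$ if $1-24n$ is the square of a unit of $\Z_\ell$. For $\ell\ge5$ this means $\big(\frac{1-24n}{\ell}\big)=1$. Every $n$ is split at $2$ and at $3$.

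\section{Introduction}

Dyson made two predictions about the distribution of partition statistics. The first, from 1944, is arithmetic: the rank should account for Ramanujan's congruences modulo $5$ and $7$. The second, from 1989, is analytic: the crank should follow a $\operatorname{sech}^2$ law, and the rank has since been shown to follow it too. In this paper we show that the analytic law also governs the arithmetic of ranks, at every prime.

\subsection{Dyson's ranks}
Let $p(n)$ count the partitions of $n$. Let $N(r,n)$ count those whose rank, the largest part minus the number of parts, equals $r$, and let $N(a,M;n)$ count those whose rank is congruent to $a$ modulo $M$. Dyson \cite{D1} conjectured, and Atkin and Swinnerton-Dyer \cite{ASD} proved, that the rank is uniformly distributed modulo $5$ on the partitions of $5n+4$ and modulo $7$ on those of $7n+5$. For general $M$, Hickerson and Mortenson \cite{HM} expressed the deviation from uniformity,
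\[
D(a,M):=\sum_{n\ge0}\Big(N(a,M;n)-\frac{p(n)}{M}\Big)q^n,
\]
in terms of Appell--Lerch sums and theta functions.

When $M$ is a power of $\ell$, the weight $1/M$ is not an $\ell$-adic integer, and the uniform distribution is a poor $\ell$-adic model for the rank. We compare instead with the distribution in the asymptotic formula
\begin{equation}\label{eq:dyson}
N(r,n)\sim\frac{\beta}{4}\operatorname{sech}^2\Big(\frac{\beta r}{2}\Big)p(n),\qquad \beta:=\frac{2\pi}{\sqrt{24n-1}}.
\end{equation}
This is Dyson's formula \cite{D2}, proved in a suitable range of $r$ by Bringmann and Dousse \cite{BD} for the crank and by Dousse and Mertens \cite{DM} for the rank.

Average the density in (\ref{eq:dyson}) over $[r-\frac12,r+\frac12]$. The moments of the resulting distribution are polynomials in $n$ with rational coefficients. Explicitly, define $\mu(\phi;x)\in\Q[x]$, linearly in $\phi\in\Q[X]$, by
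\begin{equation}\label{eq:mu}
\sum_{i\ge0}\mu(X^i;x)\frac{t^i}{i!}:=\frac{\sqrt{x}\,\sinh(t/2)}{\sinh(\sqrt{x}\,t/2)}.
\end{equation}
The mean value of $\phi$ is then $\mu_n(\phi):=\mu(\phi;1-24n)$. We use only the definition (\ref{eq:mu}). Our Main Theorem concerns the congruence
\begin{equation}\label{eq:law}
\sum_{r\in\Z}\phi(r)N(r,n)\equiv\mu_n(\phi)\,p(n)\pmod m .
\end{equation}

\subsection{The Main Theorem: a special case}
For almost all $n$, the parities of the ranks modulo $8$ are as follows.
\begin{equation}\label{eq:table}
\begin{array}{c|cccc}
n\bmod 4&0&1&2&3\\ \hline
N(1,8;n)&0&0&p(n)&0\\
N(2,8;n)&0&p(n)&p(n)&0\\
N(3,8;n)&0&p(n)&p(n)&p(n)
\end{array}
\end{equation}
In particular $N(1,8;n)$ is even on a set of lower density at least $3/4$. By contrast, Parkin and Shanks \cite{PS} conjectured that $p(n)$ is even with density $1/2$, and it is not known that $p(n)$ is even for a positive proportion of $n$. Wang \cite{W} has shown that each parity occurs $\gg Y^{4/5}/\log Y$ times up to $Y$.

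\subsection{Congruences for partitions and ranks}
Extending work of Ono \cite{O}, Ahlgren and Ono \cite{AO} found congruences $p(An+B)\equiv0\pmod{\ell^j}$ in every residue class modulo $\ell$ which is not split. Radu showed that there are no others.

\begin{theorem}[{\cite{R1} for $\ell=2,3$; \cite{R2} for $\ell\ge5$}]\label{thm:radu}
Every progression consisting of integers split at $\ell$ contains an $n$ with $\ell\nmid p(n)$.
\end{theorem}

Bringmann and Ono \cite{BO} found progressions on which $\ell^j$ divides $N(a,M;n)$ for every $a$, provided that $M$ is odd and $\ell\nmid6M$. Bringmann \cite{Br2} treated powers $M$ of $\ell\ge5$, as Mahlburg \cite{Ma} had done for the crank. Each of these results implies a congruence for $p(n)$. By Theorem \ref{thm:radu} they therefore cannot extend, as stated, to split $n$, and in particular not to $\ell=2$ or $3$.

\subsection{Results}
We supply the statement which replaces them for split $n$. It has the following consequence.

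\begin{theorem}\label{thm:23}
Let $\ell\in\{2,3\}$, let $M=\ell^k$ with $k\ge1$, and let $0\le a<M$. If $(\ell,a)\ne(2,0)$, then for every $j\ge1$ there are infinitely many pairwise disjoint progressions on which
\[
N(a,M;n)\equiv0\pmod{\ell^j}.
\]
If $(\ell,a)=(2,0)$, there is no such progression.
\end{theorem}

Our results do not decide the Parkin--Shanks conjecture for $p(n)$ itself, and they concern $N(a,M;n)$ modulo powers of $\ell$ only when $M$ is a power of $\ell$.

The proof rests on the description of rank moments by Atkin and Garvan \cite{AG}. Congruences for these moments at primes $\ell\ge5$ were found by Bringmann, Garvan and Mahlburg \cite{BGM}, and their asymptotics by Bringmann, Mahlburg and Rhoades \cite{BMR}. The observation made here is that subtracting Dyson's law removes the pole at the cusp in each weight separately, so that what remains is $\ell$-adically cuspidal for every $\ell$. We remove the mock modular contribution by the quadratic restriction used in \cite{BO,HM}.

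Section \ref{sec:role} collects the properties of $\mu_n$ and the facts about modular forms which we need. Section \ref{sec:main} states the Main Theorem, Section \ref{sec:ex} gives examples, and Section \ref{sec:proof} contains the proof. In Section \ref{sec:cong} we derive the congruences and the parity results, and in Section \ref{sec:crank} we treat the crank.

\section{The Role of Dyson's Law}\label{sec:role}

For a positive odd integer $d$, define
\[
\nu(a,M;d):=\#\{i\in\Z:\ |i|<d/2,\ \ i\equiv ad\!\!\pmod M\}.
\]
Fix $M=\ell^k$ and $j$, with $j,k\ge1$. By Mahler's theorem on continuous functions on $\Z_\ell$, there is a polynomial $\phi_a\in\Q[X]$ such that, for all $y\in\Z_\ell$,
\begin{equation}\label{eq:phia}
\phi_a(y)\equiv\begin{cases}1&\text{if }y\equiv a\pmod M,\\0&\text{otherwise}\end{cases}\pmod{\ell^j}.
\end{equation}
If $n$ is split at $\ell$, there is a positive odd integer $d$ with
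\begin{equation}\label{eq:d}
d^2(1-24n)\equiv1\pmod{2\ell^{k+j}}.
\end{equation}
This condition depends only on $n$ modulo $\ell^{k+j}$.

\begin{proposition}\label{prop:measure}
If $n$ is split at $\ell$ and $d$ satisfies \textup{(\ref{eq:d})}, then
\[
\mu_n(\phi_a)\equiv\nu(a,M;d)/d\pmod{\ell^j}.
\]
\end{proposition}

\begin{proof}
For a positive odd integer $d'$, the right-hand side of (\ref{eq:mu}) at $x=1/d'^2$ equals $\frac1{d'}\sum_{|i|<d'/2}e^{ti/d'}$. Hence
\begin{equation}\label{eq:discrete}
\mu(\phi;1/d'^2)=\frac1{d'}\sum_{|i|<d'/2}\phi(i/d').
\end{equation}
By (\ref{eq:d}) there is $\delta\in\Z_\ell$ with $\delta^2(1-24n)=1$ and $\delta\equiv d\pmod{\ell^{k+j}}$. Choose an odd integer $d'>d$ which is $\ell$-adically close to $\delta$. Since $\mu(\phi_a;x)$ is a polynomial in $x$, (\ref{eq:phia}) and (\ref{eq:discrete}) give
\[
\mu_n(\phi_a)\equiv\nu(a,M;d')/d'\pmod{\ell^j}.
\]
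Now $d'-d$ is divisible by $2M$ and by $M\ell^j$. So the range $|i|<d'/2$ consists of the range $|i|<d/2$ and $(d'-d)/M$ complete residue systems modulo $M$. Therefore $\nu(a,M;d')\equiv\nu(a,M;d)\pmod{\ell^j}$.
\end{proof}

We now recall four known facts. Let
\[
R(z;q):=\sum_{r,n}N(r,n)z^rq^n,\qquad C(z;q):=\frac{(q)_\infty}{(zq)_\infty(q/z)_\infty}.
\]
In the notation of \cite{HM}, $R(z;q)=(1-z)(1+zg(z,q))$, where $g$ is the universal mock theta function. Define Laurent series in $t$ by
\[
\mathcal R(t):=\frac{q^{-1/24}R(e^t;q)}{2\sinh(t/2)},\qquad
\mathcal C(t):=\frac{q^{-1/24}C(e^t;q)}{2\sinh(t/2)}.
\]
Taking the logarithm of the product gives
\begin{equation}\label{eq:C}
\mathcal C(t)=\frac1{\eta\,t}\exp\Big(-\sum_{i\ge1}\frac{B_{2i}}{2i\,(2i)!}E_{2i}\,t^{2i}\Big).
\end{equation}

\smallskip\noindent\textbf{(F1)} The rank--crank equation of Atkin and Garvan \cite{AG} reads, in this normalisation,
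\[
\mathcal R''(t)-\tfrac14\nabla\mathcal R(t)=2\eta^2\,\mathcal C(t)^3 .
\]

\smallskip\noindent\textbf{(F2)} Andrews' smallest parts function \cite{An} is $\spt(n)=np(n)-\frac12\sum_r r^2N(r,n)$. Put
\[
S:=\sum_{n\ge1}\spt(n)q^{n-1/24},\qquad F:=12S-E_2/\eta.
\]
By Bringmann \cite{Br1} (see \cite{AA} for the level one form), there are constants $\gamma_y$ such that
\[
\widehat F(\tau):=F(\tau)+\sum_{y\ge1,\ (y,6)=1}\gamma_y\,\Gamma\big(-\tfrac12,\tfrac{\pi y^2}{6}\operatorname{Im}\tau\big)q^{-y^2/24}
\]
has the property that $\eta\widehat F$ transforms with weight $2$ under $\SL_2(\Z)$.

\smallskip\noindent\textbf{(F3)} For every prime $\ell$, including $2$ and $3$, the series $E_2$ is an $\ell$-adic modular form of weight $2$ \cite[\S2.1]{S1}. So for each $J$ there are arbitrarily large even $w$, divisible by $(\ell-1)\ell^J$, and forms $f\in M_{w+2}(\SL_2(\Z))$ with rational coefficients, such that $f\equiv E_2\pmod{\ell^J}$. By the von Staudt--Clausen theorem, $E_w\equiv1\pmod{\ell^J}$.

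\smallskip\noindent\textbf{(F4)} Let $\sum\alpha(h)q^h$ be a cusp form on some $\Gamma_1(4L)$ with integer coefficients, and let $m\ge1$. If the weight is an integer at least $2$, then a positive proportion of the primes $P$ satisfy $\alpha(Ph)\equiv0\pmod m$ for all $h$ prime to $P$ \cite{S2}. If the weight is half an odd integer and at least $5/2$, then infinitely many primes $P$ satisfy $\alpha(P^3h)\equiv0\pmod m$ for all $h$ prime to $P$ \cite{AO,Ma}.

\section{The Main Theorem}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $\phi\in\Q[X]$ and $m\ge1$.
\begin{itemize}
\item[(1)] Every progression contains a subprogression on which
\[
\sum_{r\in\Z}\phi(r)N(r,n)\equiv\mu_n(\phi)\,p(n)\pmod m.
\]
\item[(2)] If $m$ is a power of $2$, this congruence holds for almost all $n$.
\end{itemize}
\end{theorem}

By passing to subprogressions repeatedly, we may apply (1) to finitely many $\phi$ at once. Taking the polynomials $\phi_a$ and using Proposition \ref{prop:measure}, we obtain the following.

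\begin{corollary}\label{cor:counts}
Let $M=\ell^k$ and $j,k\ge1$. Every progression of integers split at $\ell$ contains a subprogression on which, for all $a$,
\begin{equation}\label{eq:counts}
N(a,M;n)\equiv\frac{\nu(a,M;d)}{d}\,p(n)\pmod{\ell^j}.
\end{equation}
Here $d$ is any positive odd integer satisfying \textup{(\ref{eq:d})}. If $\ell=2$, then \textup{(\ref{eq:counts})} holds for almost all $n$.
\end{corollary}

\section{Examples}\label{sec:ex}

\subsection{Case $\phi=X^4$}
We have $\mu_n(X^4)=2n(42n-1)/5$. This is $5$-integral exactly when $n\equiv0,3\pmod5$, that is, when $n$ is split at $5$. In the other three classes, (\ref{eq:law}) with $m=5$ forces $5\mid p(n)$.

\subsection{Cases $M=3$ and $M=4$}
Take $j=1$. For $M=3$ and $n\equiv0,1,2\pmod3$ we may take $d=1,5,7$. For $M=4$ and $n\equiv0,1\pmod2$ we may take $d=1,3$. Then (\ref{eq:counts}) reads
\[
N(1,3;n)\equiv np(n)\pmod3,\qquad N(1,4;n)\equiv np(n)\pmod2 .
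\]
These say that $\spt(n)$ is divisible by $3$ and by $2$ respectively. So these smallest cases correspond to known results on $\spt(n)$; see \cite{FO,AGL}.

\subsection{Case $M=8$}
Take $j=1$. For $n\equiv0,1,2,3\pmod4$ we may take $d=1,5,7,3$. The corresponding values of $\big(\nu(1,8;d),\nu(2,8;d),\nu(3,8;d)\big)$ are $(0,0,0)$, $(0,1,1)$, $(1,1,1)$ and $(0,0,1)$. This gives (\ref{eq:table}).

\section{Proof of the Main Theorem}\label{sec:proof}

Let $\mathcal V$ be the $\Q$-span of the series $G/\eta$, where $G\in\Z[E_2,E_4,E_6]$ is homogeneous in weight and has constant Fourier coefficient $0$. Homogeneity is essential here. We have $\nabla(G/\eta)=(E_2G+\nabla G)/\eta$. For any homogeneous $G$, Ramanujan's differential equations show that $E_2G+\nabla G$ is again homogeneous, and it has the same constant coefficient as $G$. Hence $\nabla\mathcal V\subset\mathcal V$. Also $\eta\nabla^i(1/\eta)$ is homogeneous of weight $2i$ with constant coefficient $1$.

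\begin{proposition}\label{prop:dev}
For every $\phi\in\Q[X]$, the series
\[
\sum_{n\ge0}\Big(\sum_r\phi(r)N(r,n)-\mu_n(\phi)p(n)\Big)q^{n-1/24}
\]
lies in $\mathcal V+\Q[\nabla]S$.
\end{proposition}

\begin{proof}
Put $u(t;x):=\sqrt x/(2\sinh(\sqrt x\,t/2))$. Differentiation in $t$ gives $u''-xu/4=2u^3$. Define
\[
W(t):=\mathcal R(t)-\sum_{n\ge0}p(n)u(t;1-24n)q^{n-1/24}=\sum_{i\ge0}W_i\,t^{2i-1}.
\]
By (\ref{eq:mu}), the series in the proposition for $\phi=X^i$ is $i!$ times the coefficient of $t^i$ in $2\sinh(t/2)W(t)$. It therefore suffices to treat the $W_i$.

Direct expansion gives $W_0=0$ and $W_1=-S$. Write $(2\sinh(t/2))^{-3}=\sum_i b_it^{2i-3}$, so that $u^3=\sum_i b_ix^it^{2i-3}$. By (F1),
\[
W''-\tfrac14\nabla W=2\eta^2\mathcal C(t)^3-2\sum_{i\ge0}b_i\,\nabla^i(1/\eta)\,t^{2i-3}=:\sum_{i\ge0}V_i\,t^{2i-3}.
\]
By (\ref{eq:C}), the coefficient of $t^{2i-3}$ in $\eta^3\mathcal C(t)^3$ is homogeneous of weight $2i$, and its constant Fourier coefficient is $b_i$. Hence $V_i\in\mathcal V$. Comparing coefficients, we find
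\[
(2i-1)(2i-2)W_i=\tfrac14\nabla W_{i-1}+V_i\qquad(i\ge2),
\]
and the proposition follows by induction.
\end{proof}

In the rest of this section, an \emph{integral cusp form} is a cusp form with integer coefficients on some $\Gamma_1(4L)$, whose weight is half an odd integer and at least $5/2$. Cusp forms with rational coefficients have bounded denominators. So one with $\ell$-integral coefficients can be made integral, without change modulo $\ell^j$, by multiplying it by a suitable integer congruent to $1$ modulo $\ell^j$.

\begin{lemma}\label{lem:V}
Let $G\in\Z[E_2,E_4,E_6]$ be homogeneous of weight $2i>0$ with constant coefficient $0$. For all $\ell$ and $j$, the series $(G/\eta)(24\tau)$ is congruent modulo $\ell^j$ to an integral cusp form.
\end{lemma}

\begin{proof}
Take $w$ and $f$ from (F3) with $J=j$. In each monomial of $G$, replace $E_2^e$ by $f^eE_w^{i-e}$. The result is a level one modular form of weight $2i+iw$ congruent to $G$. Its constant coefficient is divisible by $\ell^j$. Subtracting that multiple of a monomial in $E_4$ and $E_6$, we obtain a cusp form $G'\equiv G\pmod{\ell^j}$. Since $G'/\eta^{24}$ is a holomorphic modular form, $(G'/\eta)(24\tau)$ is a cusp form on $\Gamma_1(576)$.
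\end{proof}

\begin{lemma}\label{lem:spt}
Let $Q\nmid6\ell$ be prime. For every $j$, the series
\[
\sum_{\left(\frac{1-24n}{Q}\right)=-1}\spt(n)\,q^{24n-1}
\]
is congruent modulo $\ell^j$ to an integral cusp form.
\end{lemma}

\begin{proof}
Let $\Pi$ be the operator which keeps the terms $q^{n-1/24}$ with $\big(\frac{1-24n}{Q}\big)=-1$. Then
\[
(\Pi\Phi)(\tau)=\sum_{b=0}^{Q-1}c_b\,\Phi(\tau+24b/Q),\qquad
c_b:=\frac1Q\sum_{\substack{r\bmod Q\\ (r/Q)=-1}}e^{2\pi irb/Q}.
\]
It removes the non-holomorphic terms in (F2), so $\Pi\widehat F=\Pi F$. For a large $J$, take $w$ and $f$ from (F3) and put
\[
H:=\eta\cdot\big(E_w\,\Pi\widehat F+\Pi(f/\eta)\big).
\]
This function is holomorphic on the upper half-plane. It has weight $w+2$ on a group $\Gamma(L)$, where $L$ is a multiple of $24Q^2$ depending only on $Q$. Moreover $H/\eta\equiv12\,\Pi S\pmod{\ell^J}$. Let $K:=\Q(e^{2\pi i/L})$ and let $\mathcal O$ be the ring of elements of $K$ which are integral at all primes above $\ell$.

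We first show that the polar terms of $H/\eta$ vanish modulo $\ell^J$ at every cusp. Given $\gamma\in\SL_2(\Z)$, write
\[
\begin{pmatrix}Q&24b\\0&Q\end{pmatrix}\gamma=\gamma_b'\begin{pmatrix}x_b&y_b\\0&z_b\end{pmatrix},
\qquad \gamma_b'\in\SL_2(\Z),\quad x_bz_b=Q^2,\quad z_b>0.
\]
Put $\tau_b:=(x_b\tau+y_b)/z_b$ and $\rho_b:=Q/z_b\in\{Q,1,1/Q\}$. The automorphy factor of $\gamma_b'$ at $\tau_b$ is $\rho_b$ times that of $\gamma$ at $\tau$. The transformation laws of $\eta$, $\eta\widehat F$ and $f$ therefore give
\begin{equation}\label{eq:cusp}
(H|_{w+2}\gamma)(\tau)=\eta(\tau)\sum_{b=0}^{Q-1}c_b\,\omega_b\,\rho_b^{3/2}
\Big[E_w(\tau)\widehat F(\tau_b)+\rho_b^{\,w}\frac{f(\tau_b)}{\eta(\tau_b)}\Big],
\end{equation}
where the $\omega_b$ are $24$th roots of unity. The left-hand side is holomorphic. So the terms with incomplete gamma functions cancel in the sum, and we may replace $\widehat F$ by $F$.

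All coefficients in (\ref{eq:cusp}) now lie in $\mathcal O$, and all exponents are at least $-Q^2$. Modulo $\ell^J$ we have $E_w\equiv\rho_b^w\equiv1$ and $f\equiv E_2$. Each bracket is thus congruent to $12S(\tau_b)$, which has only positive exponents. Call the terms with exponent at most $1/24$ the \emph{initial part} of an expansion. We have shown that the initial part of $H$ at each cusp has coefficients in $\ell^J\mathcal O$.

Next we remove these initial parts. Fix a representative $\gamma$ for each cusp of $\Gamma(L)$. By the Riemann--Roch theorem there is an even weight $w_0$ in which every choice of initial parts, with exponents in $\frac1L\Z\cap[-Q^2,\frac1{24}]$, is realised by a weakly holomorphic form on $\Gamma(L)$. Spaces of modular forms on $\Gamma(L)$ have bases whose expansions at all cusps have coefficients in $K$ with bounded denominators \cite[Chapters 3 and 6]{Sh}. Since the possible initial parts form a space of finite dimension, there is an integer $s$ such that initial parts with coefficients in $\mathcal O$ are realised by a form with coefficients in $\ell^{-s}\mathcal O$. Neither $w_0$ nor $s$ depends on $J$.

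We may assume $w\ge w_0+2$. Let $U\in1+q\Z[[q]]$ be a monomial in $E_4$ and $E_6$ of weight $w+2-w_0$. The formal quotients $(H|\gamma)/U$ again have initial parts with coefficients in $\ell^J\mathcal O$. Let $H_0$ be a form of weight $w_0$ with these initial parts and with coefficients in $\ell^{J-s}\mathcal O$. Then $H-UH_0$ has initial part zero at every cusp, so
\[
H_1:=\frac{H-UH_0}{12\,\eta}
\]
is a cusp form of weight $w+\frac32$. If $J\ge j+s+2$, then $H_1\equiv\Pi S\pmod{\ell^j\mathcal O}$.

Finally, average $H_1(24\tau)$ over integer translations of $\tau$. This keeps exactly the integer exponents and gives a cusp form on some $\Gamma_1(4L')$. The space of such forms has a basis with integer coefficients \cite{SS}. We may therefore apply to the coefficients a $\Q$-linear map $K\to\Q$ which fixes $1$ and sends $\mathcal O$ to the $\ell$-integral rationals. The resulting cusp form has the required reduction.
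\end{proof}

The second part of the next lemma is the extension of Serre's divisibility theorem obtained in \cite{X}. We include a proof for completeness.

\begin{lemma}\label{lem:div}
Let $\Phi=\sum\alpha(h)q^h$ be an integral cusp form and let $j\ge0$.
\begin{itemize}
\item[(1)] Every progression contains a subprogression on which $\ell^j\mid\alpha(24n-1)$.
\item[(2)] We have $2^j\mid\alpha(h)$ for almost all $h$.
\end{itemize}
\end{lemma}

\begin{proof}
For a progression of modulus $A$, choose $P\nmid6A$ as in the second statement of (F4) with $m=\ell^j$. Then impose $24n-1\equiv P^3\pmod{P^4}$. This proves (1).

We prove (2) for all $\Phi$ by induction on $j$, the case $j=0$ being trivial. The form $\Phi\cdot\sum_{y\in\Z}q^{y^2}$ has integer weight and is congruent to $\Phi$ modulo $2$. By (F4) there is a set $\mathcal P$ of primes, with $\sum_{P\in\mathcal P}1/P=\infty$, such that $\alpha(h)$ is even whenever some $P\in\mathcal P$ divides $h$ exactly once.

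For $P\in\mathcal P$, the series $\frac12\sum_{P\| h}\alpha(h)q^h$ is obtained by restricting $\Phi/2$ to residue classes modulo $P^2$, so it is an integral cusp form. By induction, $2^j\mid\alpha(h)$ for almost all $h$ with $P\,\|\,h$. The integers exactly divisible by no $P\in\mathcal P$ with $P\le Y$ have density
\[
\prod_{P\in\mathcal P,\ P\le Y}(1-P^{-1}+P^{-2}),
\]
which tends to $0$ as $Y\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Proposition \ref{prop:dev}, the difference of the two sides of (\ref{eq:law}) is a linear combination, with coefficients in $\Q[n]$, of finitely many integer sequences. Each is either $\spt(n)$ or the sequence of coefficients of a series $G/\eta$ as in Lemma \ref{lem:V}. Only finitely many denominators occur. We may pass to subprogressions repeatedly, and we may intersect finitely many sets of density one. So it suffices to show that each sequence is divisible by any given $\ell^j$ on a subprogression of any given progression, and for almost all $n$ when $\ell=2$.

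For $G/\eta$ this follows from Lemmas \ref{lem:V} and \ref{lem:div}. For $\spt(n)$, take a progression of modulus $A$ and a prime $Q\nmid6\ell A$. Pass to a subprogression on which $\big(\frac{1-24n}{Q}\big)=-1$, and apply Lemmas \ref{lem:spt} and \ref{lem:div}(1). This proves (1).

If $\ell=2$, Lemmas \ref{lem:spt} and \ref{lem:div}(2) show, for each prime $Q\ge5$, that $2^j\mid\spt(n)$ for almost all $n$ with $\big(\frac{1-24n}{Q}\big)=-1$. The $n$ which satisfy this condition for no $Q\le Y$ have density $\prod_{5\le Q\le Y}\frac{Q+1}{2Q}$, which tends to $0$. This proves (2).
\end{proof}

\section{On Congruences for Dyson's Ranks}\label{sec:cong}

We first show how the Main Theorem yields the congruences of Ahlgren and Ono \cite{AO} and of Bringmann \cite{Br2}.

\begin{corollary}
Let $M=\ell^k$ and $j\ge1$. A progression which contains an integer not split at $\ell$ has a subprogression on which $p(n)$ and all the $N(a,M;n)$ are divisible by $\ell^j$.
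\end{corollary}

\begin{proof}
Here $\ell\ge5$, and we may assume that no member of the progression is split. Let $w:=(\ell-1)\ell^{J}$ and $\phi(X):=B_w(X+\frac12)$. Since
\[
\sum_{i\ge0}B_i(X+\tfrac12)\frac{t^i}{i!}=\frac{t\,e^{tX}}{2\sinh(t/2)},
\]
(\ref{eq:mu}) gives $\mu_n(\phi)=B_w(\frac12)(1-24n)^{w/2}$. On the other hand $B_w(y+1)-B_w(y)=wy^{w-1}$, so $\phi(r)\equiv B_w(\frac12)\pmod{\ell^J}$ for every integer $r$. By the Main Theorem,
\[
B_w(\tfrac12)\big((1-24n)^{w/2}-1\big)p(n)\equiv0\pmod{\ell^J}
\]
on a subprogression. The factor $B_w(\frac12)=(2^{1-w}-1)B_w$ has $\ell$-adic valuation $-1$, and the middle factor is a unit because $n$ is not split. Hence $\ell^J\mid p(n)$.

On a further subprogression, $N(a,M;n)\equiv\mu_n(\phi_a)p(n)\pmod{\ell^j}$ for all $a$. The denominators of the $\mu_n(\phi_a)$ are bounded independently of $n$ and $J$, so it remains to take $J$ large.
\end{proof}

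For split $n$, Dyson's law accounts for every linear congruence among the $N(a,\ell^k;n)$ modulo powers of $\ell$.

\begin{theorem}\label{thm:criterion}
Let $M=\ell^k$ with $j,k\ge1$, let $\lambda_0,\dots,\lambda_{M-1}$ be integers, and let $\mathcal A$ be a progression of integers split at $\ell$. The congruence
\[
\sum_{a=0}^{M-1}\lambda_aN(a,M;n)\equiv0\pmod{\ell^j}
\]
holds on some subprogression of $\mathcal A$ if and only if
\[
\sum_{a=0}^{M-1}\lambda_a\,\nu(a,M;d)\equiv0\pmod{\ell^j}
\]
for some $n\in\mathcal A$ and some positive odd $d$ satisfying \textup{(\ref{eq:d})}.
\end{theorem}

\begin{proof}
Suppose that $n$ and $d$ are as in the second condition. Restrict $\mathcal A$ to the class of $n$ modulo $\ell^{k+j}$, on which the same $d$ may be used, and apply Corollary \ref{cor:counts}.

Conversely, suppose that the first congruence holds on a subprogression. After shrinking it, we may assume that a single $d$ satisfies (\ref{eq:d}) throughout and that (\ref{eq:counts}) holds. Then $\ell^j$ divides $p(n)\sum_a\lambda_a\nu(a,M;d)$ on this subprogression. By Theorem \ref{thm:radu} it contains an $n$ with $\ell\nmid p(n)$.
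\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:23}]
If $a\ne0$, take $d=1$, so that $\nu(a,M;d)=0$. If $\ell=3$ and $a=0$, take $d=1+M(3^j-1)$, so that $\nu(0,M;d)=3^j$. In both cases (\ref{eq:d}) holds on a residue class of $n$ modulo $\ell^{k+j}$. Choose infinitely many pairwise disjoint progressions in this class and apply Theorem \ref{thm:criterion} to each. Finally $\nu(0,M;d)$ is always odd, so Theorem \ref{thm:criterion} also settles the case $(\ell,a)=(2,0)$.
\end{proof}

We turn to parity. Write $\|y\|$ for the distance from $y$ to the nearest integer.

\begin{theorem}\label{thm:parity}
Let $M=2^k\ge4$. For each $n$, let $d$ be the unique odd integer with $0<d<M$ and $d^2(1-24n)\equiv1\pmod{4M}$. Then for almost all $n$ and for all $a$,
\[
N(a,M;n)\equiv\begin{cases}p(n)&\text{if }\|ad/M\|<d/(2M),\\0&\text{otherwise}\end{cases}\pmod2 .
\]
In particular, if $M\ge8$, then $N(1,M;n)$ is even on a set of lower density at least $5/8$.
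\end{theorem}

\begin{proof}
The congruence determines $d$ up to sign modulo $2M$. It matches the $M/2$ odd values of $d$ in $(0,M)$ with the classes of $n$ modulo $M/2$. Since $d<M$, the number $\nu(a,M;d)$ is $1$ if $\|ad/M\|<d/(2M)$ and $0$ otherwise. So the first assertion is the case $j=1$ of Corollary \ref{cor:counts}.

For $a=1$ the inequality says that $d>2M/3$. The proportion of odd $d<M$ satisfying it is $1/4$ for $M=8$, is $3/8$ for $M=16$, and is at most $\frac13+\frac1M<\frac38$ for $M\ge32$.
\end{proof}

\section{On the Crank}\label{sec:crank}

For $n>1$, the coefficient of $z^rq^n$ in $C(z;q)$ counts the partitions of $n$ with crank $r$ \cite{AnG}.

\begin{theorem}
The Main Theorem, Corollary \ref{cor:counts} and Theorems \ref{thm:23}, \ref{thm:criterion} and \ref{thm:parity} remain true with the crank in place of the rank. In particular, for fixed $j$ and $k$ and almost all $n$, the numbers of partitions of $n$ with rank and with crank in any given class modulo $2^k$ are congruent modulo $2^j$.
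\end{theorem}

\begin{proof}
Write $(2\sinh(t/2))^{-1}=\sum_i e_it^{2i-1}$. By (\ref{eq:C}), the coefficient of $t^{2i-1}$ in $\eta\,\mathcal C(t)$ is homogeneous of weight $2i$ with constant Fourier coefficient $e_i$. Hence every coefficient of
\[
\mathcal C(t)-\sum_{n\ge0}p(n)u(t;1-24n)q^{n-1/24}=\mathcal C(t)-\sum_{i\ge0}e_i\,\nabla^i(1/\eta)\,t^{2i-1}
\]
lies in $\mathcal V$. This is the analogue of Proposition \ref{prop:dev}, the only property of the rank used in the proofs.
\end{proof}

\end{document}
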